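\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gL}{\mathbf{L}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gQ}{\mathbf{Q}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
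\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Hsc}{H^{\mathrm{sc}}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\flt}{\mathrm{fl}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
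\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The Categories of Equivariant Vector Bundles on $p$-adic Period Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be the period domain of a basic local Shimura datum with group $H$, and let $G$ be the inner form which acts on $\Omega$. We show that Lubin-Tate bundles on $\Omega$ correspond to smooth representations of $H$ exactly when $G$ has no anisotropic factor. We also classify all continuous $\Gsc$-equivariant vector bundles on $\Omega$ when no factor is anisotropic for both groups, and show for $p>2$ that this condition is necessary.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a local Shimura datum $(\gH,b,\mu)$ over $\bQ_p$ with $b$ basic. Its \emph{period domain} $\Omega$ is the admissible locus in the flag variety $\sF$ of type $\mu$. The group $G=\gG(\bQ_p)$ acts on $\Omega$, where $\gG$ is the inner form of $\gH$ defined by $b$. Above $\Omega$ lies the tower of local Shimura varieties $\sM_U$, indexed by the compact open subgroups $U$ of $H=\gH(\bQ_p)$. We view these spaces over a complete extension $K$ of $\breve E$, where $E$ is the reflex field.

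By a \emph{factor} we mean a $\bQ_p$-simple factor of the adjoint group. The factors of $\gG$ and of $\gH$ are in natural bijection. We assume that $\mu$ is non-trivial on every factor, as any other factor contributes only a point to $\Omega$.

The category $\Vect^G(\Omega)$ of equivariant vector bundles has mostly been studied in the \emph{Drinfeld case} \cite{KOH,AW,TAY1,TAY2,LIN}. There $G=\GL_n(F)$ for a finite extension $F$ of $\bQ_p$, $H$ is the unit group of the division algebra of invariant $1/n$, and $\Omega$ is the Drinfeld symmetric space. This paper treats all basic data.

\subsection{Lubin-Tate Bundles}
Extending a definition of Kohlhaase \cite{KOH}, call $\sV\in\Vect^G(\Omega)$ \emph{Lubin-Tate} if its pullback to some $\sM_U$ is generated by the global sections fixed by some open subgroup of $G$. Descent along the tower gives a functor
\[
\Psi_H\colon \Rep_K^{\sm}(H)\to \Vect^G_{\LT}(\Omega),
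\]
and Taylor proved that this is an equivalence in the Drinfeld case \cite[Thm.\ A]{TAY2}.

Our first result finds all the data for which this remains true, and replaces the Lubin-Tate condition by a condition at one point. If $G$ acts continuously on $\sV$, then the Lie algebra of the parabolic subgroup fixing a point $x\in\Omega$ acts on the fibre $\sV(x)$. We call this the \emph{isotropy representation} at $x$.

\begin{theoremA}
The functor
\[
\Psi_H\colon \Rep_K^{\sm}(H)\to \Vect^G_{\LT}(\Omega)
\]
is an equivalence if and only if no factor of $\gG$ is anisotropic. In that case, an object of $\Vect^G(\Omega)$ is Lubin-Tate if and only if it is continuous and its isotropy representation at one classical point is trivial.
\end{theoremA}

For these data it follows that every $G$-equivariant finite \'etale covering of $\Omega$ comes from the tower (Corollary \ref{cor:covers}). In the Drinfeld case this is due to Scholze and Weinstein \cite[Thm.\ 7.3.1]{SW13}.

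\subsection{Continuous Bundles}
We next remove the Lubin-Tate condition altogether. Suppose that $K=C$ is algebraically closed. Let $\Gsc$ and $\Hsc$ be the groups of $\bQ_p$-points of the simply connected covers of the derived groups of $\gG$ and $\gH$. Over $C$ these covers become the same group $\gS$, and $\sF=\gS/\gP$ for a parabolic subgroup $\gP$. Write $\Rep_C(\gP\times\Gsc\times\Hsc)$ for the category of representations which are algebraic on $\gP$ and smooth on $\Gsc\times\Hsc$. Homogeneous bundles on $\sF$ and descent along the tower combine to give a functor $\Psi$ on this category (Section \ref{sect:cts}).

\begin{theoremB}
Suppose that no factor is anisotropic for both $\gG$ and $\gH$. Then
\[
\Psi\colon \Rep_C(\gP\times\Gsc\times\Hsc)\to \Vect^{\Gsc}_{\cts}(\Omega)
\]
is an equivalence onto the category of all continuous $\Gsc$-equivariant vector bundles on $\Omega$.
\end{theoremB}

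The hypothesis holds if one of $\gG$ and $\gH$ is quasi-split, and also if no factor is of inner type $A$. When neither group has an anisotropic factor, the smooth representations are trivial, and every continuous equivariant bundle is the restriction of a unique homogeneous bundle on $\sF$.

The closest earlier results are in the Drinfeld case. Taylor classified the $G^0$-finite bundles, with and without connection \cite{TAY1,TAY2}. For $n=2$, Ardakov and Wadsley classified the torsion line bundles with connection \cite{AW}, and Linden classified all equivariant line bundles \cite{LIN}.

The proofs of Theorems A and B pass to the period domain $\Omega'$ of the dual tower. In the Drinfeld case $\Omega'=\bP^{n-1}$, but in general $\Omega'$ is not proper. We show that its complement has codimension at least two unless $\gG$ has an anisotropic factor. It then contains enough rational curves to force every integrable connection on it to be trivial. The same curves force the weights of an isotropy representation to be integral.

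\subsection{Bundles of Fractional Weight}
One might expect Theorem B to hold for every basic datum. It does not. An anisotropic factor has the form $\Res_{F/\bQ_p}\PGL_1(D)$ for a central division algebra $D$ over $F$, and we write $q$ for the size of the residue field of $F$.

\begin{theoremC}
Suppose that some factor is anisotropic for both $\gG$ and $\gH$, and let $\ell$ be a prime dividing $q-1$. Then there is a non-zero object of $\Vect^{\Gsc}_{\cts}(\Omega)$ whose isotropy representation is the scalar $\frac1\ell d\chi$, for a character $\chi$ of $\gP$ which is not divisible by $\ell$. In particular, for $p>2$ the functor $\Psi$ is an equivalence if and only if the hypothesis of Theorem B holds.
\end{theoremC}

\begin{remark}
We do not describe the whole category $\Vect^{\Gsc}_{\cts}(\Omega)$ in the situation of Theorem C. We also leave open whether $\Psi$ is an equivalence when there are doubly anisotropic factors and all of them have $q=2$.
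\end{remark}

\subsection*{Outline of the Paper}
Sections \ref{sect:flat}, \ref{sect:transfer} and \ref{sect:flag} contain general results about equivariant bundles, towers and flag varieties. In Section \ref{sect:period} we bound the complement of a period domain. Theorem A is proved in Section \ref{sect:LT} (Theorem \ref{thm:A} and Proposition \ref{prop:Aconverse}), Theorem B in Section \ref{sect:cts} (Theorem \ref{thm:B}), and Theorem C in Section \ref{sect:frac} (Theorem \ref{thm:C}).

\subsection*{Conventions}
Representations are finite-dimensional. The letter $C$ denotes a complete algebraically closed extension of $K$. Rigid spaces are separated, and are regarded as adic spaces and as diamonds. We write $\hO$ for the completed structure sheaf on a diamond over $K$. A connection is \emph{trivial} if it has a basis of global horizontal sections.

\section{Flat Equivariant Vector Bundles}\label{sect:flat}

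In Sections \ref{sect:flat}--\ref{sect:flag}, $K$ is any complete extension of $\bQ_p$. Let $\Gamma$ be a $p$-adic Lie group, set $\fg=\Lie(\Gamma)\otimes_{\bQ_p}K$, and let $X$ be a smooth rigid space with an action of $\Gamma$. We always assume that the stabiliser of each affinoid open $X_0$ is open and acts continuously on $\OO(X_0)$. This is automatic for an action of the sheaf $\underline{\Gamma}$ on the diamond $X$.

\begin{defn}
An object $\sV\in\Vect^\Gamma(X)$ is \emph{continuous} if the stabiliser of each affinoid open $X_0$ acts continuously on the Banach space $\sV(X_0)$.
\end{defn}

\begin{remark}\label{rem:cts}
Continuity can be tested after pullback along a jointly surjective family of smooth maps $Y_j\to X$, with each $Y_j$ quasi-compact and each map equivariant for an open subgroup. Indeed, by descent $\sV(X_0)$ is a closed subspace of a finite product of the spaces of sections over $Y_j\times_X X_0$.
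\end{remark}

\begin{lemma}\label{lem:analytic}
If $\sV$ is continuous, then the action on each $\sV(X_0)$ is locally analytic, so $\fg$ acts on $\sV$. A section over a quasi-compact open is killed by $\fg$ if and only if it is fixed by an open subgroup.
\end{lemma}

\begin{proof}
The algebra $\OO(X_0)$ is topologically finitely generated and $\sV(X_0)$ is a finite module over it. Hence the action is continuous for the operator norm. Choose a uniform open subgroup with an ordered basis $\gamma_1,\dots,\gamma_k$ such that $\|\gamma_i-1\|\le|p|^2$. Then $\gamma_1^{a_1}\cdots\gamma_k^{a_k}$ acts by $\prod_i\exp(a_i\log\gamma_i)$, and both claims follow.
\end{proof}

The kernel of the map $\OO_X\otimes\fg\to\mathcal{T}_X$ acts $\OO_X$-linearly on $\sV$. At a classical point $x$ we obtain an action of $\ker(k(x)\otimes\fg\to T_xX)$ on $\sV(x)$, the \emph{isotropy representation}.

\begin{defn}
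The space $X$ is \emph{locally homogeneous} if $\OO_X\otimes\fg\to\mathcal{T}_X$ is surjective and $X$ is locally isomorphic to an open subspace of an affine space. For such $X$, a continuous bundle is \emph{flat} if all its isotropy representations are trivial. We write $\Vect^\Gamma_{\flt}(X)$ for the full subcategory of flat bundles.
\end{defn}

On a flat bundle the action of $\fg$ factors through a unique integrable connection $\nabla$. This connection is $\Gamma$-equivariant, and all morphisms of flat bundles are horizontal.

\begin{lemma}\label{lem:onepoint}
Suppose that $X$ is connected and locally homogeneous. A continuous bundle with trivial isotropy representation at one classical point is flat.
\end{lemma}

\begin{proof}
The action of $\ker(\OO_X\otimes\fg\to\mathcal{T}_X)$ on $\sV$ is an invariant section of a continuous bundle. Its ideal of zeros is stable under $\fg$, hence under all vector fields. If the section vanishes at a point, then this ideal is zero in the completed local ring there, and so is zero on $X$.
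\end{proof}

\begin{lemma}\label{lem:transport}
Suppose that $X$ is locally homogeneous and that $(\sV,\nabla)$ is a vector bundle with integrable connection on $X$. Every point has an affinoid neighbourhood $X_0\subset\bA^d$ for which there are $r\in|p|^{\bZ}$ and a compact open subgroup $U\subset\Gamma$ such that:
\begin{enumerate}
\item $X_0$ is stable under $U$ and under translations of size at most $r$, and $U$ moves each point of $X_0$ by at most $r$.
\item On $\Delta_r=\{(x,x')\in X_0\times X_0 : |x-x'|\le r\}$ there is a horizontal isomorphism $\varepsilon\colon p_1^*\sV\to p_2^*\sV$ with $\varepsilon(x',x'')\varepsilon(x,x')=\varepsilon(x,x'')$.
\item If $\sV$ is flat and $\nabla$ is its connection, then each $\gamma\in U$ maps $\sV(x)$ to $\sV(\gamma x)$ by $\varepsilon(x,\gamma x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X_0$ to be a rational subdomain of a polydisc. Then (1) holds for any small $r$, once $U$ is small in terms of $r$. The operators $\nabla_i=\nabla_{\partial/\partial x_i}$ on $\sV(X_0)$ are bounded, so for small $r$ the Taylor series
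\begin{equation}\label{eqn:taylor}
\varepsilon(x,x')\,v(x)=\sum_{\alpha}\frac{(x-x')^\alpha}{\alpha!}(\nabla^\alpha v)(x')
\end{equation}
converges on $\Delta_r$, which gives (2). If $\sV$ is flat, then $\varepsilon$ is a horizontal section, over the affinoid $\Delta_r$, of a flat $\Gamma\times\Gamma$-equivariant bundle on $X\times X$. By Lemma \ref{lem:analytic} we may shrink $U$ so that $U\times U$ fixes $\varepsilon$. Then $\varepsilon(x,\gamma x)=\gamma\circ\varepsilon(x,x)=\gamma$.
\end{proof}

\section{Flat Bundles and Dual Towers}\label{sect:transfer}

Let $A$ and $A'$ be closed normal subgroups of $\Gamma$. Let $M$ be a locally spatial diamond over $K$ with an action of $\underline{\Gamma}$, and suppose given equivariant maps
\[
X\xleftarrow{\ \pi\ }M\xrightarrow{\ \pi'\ }X'
\]
to locally homogeneous spaces, where $\pi$ is an $\underline{A}$-torsor and $\pi'$ is an $\underline{A'}$-torsor.

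We use three standard facts. First, smooth rigid spaces embed fully faithfully in diamonds over $K$ \cite[Prop.\ 10.2.3]{SW20}. Thus $(\pi_*\hO)^A=\OO_X$, and $\pi^*$ is fully faithful from $\Vect^{\Gamma/A}(X)$ to $\Gamma$-equivariant $\hO$-modules. Second, for compact open $U'\subset A'$ the quotient $M/U'$ is a rigid space \'etale over $X'$, and $M=\varprojlim M/U'$ \cite[Lem.\ 10.13, Lem.\ 15.6]{SCH}. Third, vector bundles on rigid spaces satisfy \'etale descent \cite[Prop.\ 8.2.3]{FvdP}.

\begin{lemma}\label{lem:approx}
Let $f$ be a section of $\hO$ near a point $m\in|M|$, and let $r\in|p|^{\bZ}$. On some neighbourhood of $m$ there is a function $y$, pulled back from an open subspace of some $M/U'$, with $|f-y|\le r$.
\end{lemma}

\begin{proof}
Let $k$ be the union of the completed residue fields of the images of $m$ in the spaces $M/U'$. The rank one generisation of $m$ is represented by a point with values in the completion of $\bar k$, and this point is invariant under $\Gal(\bar k/k)$. By the theorem of Ax \cite{AX}, the value of $f$ there lies in the completion of $k$. So there is a germ $y$ of finite level with $|f-y|<r$ at that point. The open condition $|f-y|\le r$ then holds at $m$.
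\end{proof}

\begin{prop}\label{prop:transfer}
For each $\sV\in\Vect^{\Gamma/A}_{\flt}(X)$ there are $\sV'\in\Vect^{\Gamma/A'}_{\flt}(X')$ and a $\Gamma$-equivariant isomorphism $\pi^*\sV\cong\pi'^*\sV'$. This defines a monoidal equivalence
\[
\Vect^{\Gamma/A}_{\flt}(X)\xrightarrow{\sim}\Vect^{\Gamma/A'}_{\flt}(X').
\]
For any map $\iota\colon Z\to M$ from a smooth rigid space, the induced isomorphism $(\pi\iota)^*\sV\cong(\pi'\iota)^*\sV'$ is horizontal.
\end{prop}

\begin{remark}
Expanding around an approximation of finite level is a technique of Berger--Colmez \cite{BC} and Pan \cite{PAN}, and Dospinescu and Rodr\'iguez Camargo have compared the locally analytic vectors of dual towers \cite{DRC}. The proposition is an elementary instance of the descent principle for analytic de Rham stacks in \cite{ABLRS}. We give a direct proof.
\end{remark}

\begin{proof}
Define an \'etale sheaf on $X'$ by $\sV'=(\pi'_*\pi^*\sV)^{A'}$. It carries an action of $\Gamma/A'$.

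Fix $m\in|M|$ and apply Lemma \ref{lem:transport} at $\pi(m)$. By Lemma \ref{lem:approx}, there are a quasi-compact neighbourhood $S\subset\pi^{-1}(X_0)$ of $m$ and functions $y_1,\dots,y_d$ on $S$, fixed by an open subgroup of $A'$, with $|y_i-\pi^*x_i|\le r$. Shrink $U$ so that it stabilises $S$ and so that $U'=U\cap A'$ fixes each $y_i$. Then $Y=S/U'$ is \'etale over $X'$, the group $U$ acts on it, and the $y_i$ define a map $y\colon Y\to X_0$. On $S$ we have the isomorphism
\[
\tau=(y,\pi)^*\varepsilon\colon y^*\sV\xrightarrow{\sim}\pi^*\sV.
\]
For $\gamma\in U$ and a geometric point $s$ of $S$, parts (2) and (3) of Lemma \ref{lem:transport} give
\begin{equation}\label{eqn:cocycle}
\tau(\gamma s)^{-1}\circ\gamma\circ\tau(s)=\varepsilon(y(s),y(\gamma s)).
\end{equation}
For $\gamma\in U'$ the right side is the identity, so $\tau$ is $U'$-equivariant. Now $M\times_{X'}Y$ is the disjoint union of translates of $S$ indexed by $A'/U'$. Therefore $\tau$ identifies $\sV'|_Y$ with $y^*\sV$. The spaces $Y$ cover $X'$, so $\sV'$ is a vector bundle and $\pi'^*\sV'\to\pi^*\sV$ is an isomorphism.

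By \eqref{eqn:taylor} and \eqref{eqn:cocycle}, the action of $\gamma\in U$ on $\sV'|_Y=y^*\sV$ is given by
\[
\gamma(y^*v)=\sum_\alpha\frac{(\gamma y-y)^\alpha}{\alpha!}\,y^*(\nabla^\alpha v),\qquad v\in\sV(X_0).
\]
This is continuous in $\gamma$, so $\sV'$ is continuous by Remark \ref{rem:cts}. Differentiating, $\xi\in\fg$ sends $y^*v$ to $\sum_i\xi(y_i)\,y^*(\nabla_iv)$. Thus $\sV'$ is flat, and its connection on $Y$ is $y^*\nabla$.

The situation is symmetric in $X$ and $X'$, and $\pi^*$ and $\pi'^*$ are fully faithful and monoidal. This gives the equivalence. Finally, locally on $Z$ the map $\iota$ lands in some $S$, and the isomorphism in the last claim is then a pullback of $\varepsilon$.
\end{proof}

\section{Connections on Open Subspaces of Flag Varieties}\label{sect:flag}

In this section points and open subsets are those of Berkovich spaces, so the open subsets correspond to partially proper open adic subspaces. For a complete extension $L$ of $C$, let $d(L/C)$ be the sum of the transcendence degree of the residue field extension and the rational rank of $|L^\times|/|C^\times|$ \cite[\S 9.1]{BER}. This is additive in towers, and unchanged by passing to a completed algebraic closure. For a point $y$ of the analytification of a $C$-variety $Y$, set $d(y)=d(\mathcal{H}(y)/C)$. By Abhyankar's inequality, $d(y)$ is at most the dimension of the Zariski closure of $y$. So if $f\colon Y\to Z$ has fibres of dimension at most $k$, then
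\begin{equation}\label{eqn:dim}
d(f(y))\le d(y)\le d(f(y))+k.
\end{equation}
For irreducible $Y$, we call $y$ \emph{generic} if $d(y)=\dim Y$.

\begin{lemma}\label{lem:connected}
If $Y$ is an irreducible rational variety over $C$, then any subset of $Y^{\an}$ which contains all generic points is non-empty and connected.
\end{lemma}

\begin{proof}
Generic points are dense, since they include the Shilov boundary of every affinoid domain. It suffices to show that they form a connected set. They lie in every dense Zariski open subset, so we may take $Y=\bA^e$. We use Berkovich's homotopy. For a generic point $y$ and $r\ge0$, define $y_r$ by
\[
|f(y_r)|=\max_\alpha\,|(\partial^\alpha f/\alpha!)(y)|\,r^{|\alpha|}.
\]
This is a path starting at $y$, and for large $r$ the point $y_r$ is the Gauss point of radius $r$. For $r>0$, let $z\in(\bA^e\times\bA^e)^{\an}$ be the Gauss point of radius $r$ in the fibre above $y$. Then $d(z)=2e$, and $y_r$ is the image of $z$ under addition. By \eqref{eqn:dim}, $y_r$ is generic.
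\end{proof}

For the rest of this section, let $\gS$ be any connected reductive group over $K$, let $\gP$ be a parabolic subgroup, and let $\sF=\gS/\gP$ have dimension $d$.

\begin{defn}
An open subset $X\subset\sF^{\an}$ is \emph{$k$-large} if, for every $C$, the set $X_C$ contains all points $x$ of $\sF_C^{\an}$ with $d(x)>d-k$.
\end{defn}

A $1$-large open subset is geometrically connected by Lemma \ref{lem:connected}. A product of $k$-large open subsets is $k$-large by \eqref{eqn:dim}.

\begin{lemma}\label{lem:movecurve}
Suppose that $K=C$, that $X$ is $2$-large, and that $c\colon\bP^1\to\sF$ is a morphism. Then $g\,c(\bP^1)\subset X$ for some $g\in\gS(C)$.
\end{lemma}

\begin{proof}
The condition on $g\in\gS^{\an}$ is open, as $\bP^1$ is proper. The map $\gS\times\bP^1\to\sF$ has fibres of dimension $\dim\gS+1-d$. By \eqref{eqn:dim}, it sends each point above a generic $g$ to a point $x$ with $d(x)\ge d-1$. So the open set is non-empty, and therefore has a $C$-point.
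\end{proof}

The next proof is modelled on the use of rational curves to study fundamental groups of rationally connected varieties \cite{KOL}.

\begin{prop}\label{prop:trivial}
If $X\subset\sF^{\an}$ is $2$-large, then every vector bundle with integrable connection $\sV$ on $X$ is trivial.
\end{prop}

\begin{proof}
We may assume that $d\ge1$. Horizontal sections commute with finite extensions of $K$, so we may also fix $x_0\in X(K)$.

Let $j\colon\bA^d\to\sF$ be a big cell. As $\sF$ is proper, $j$ extends to an open subset of $\bP^d$ whose complement has codimension at least two. Let $O\subset\bA^d\setminus\{0\}$ be the dense open set of those $v$ for which $j$ is defined at the point $[v:0]$ at infinity. Set
\[
\sB=\{(x,g,v)\in\sF\times\gS\times O : x_0,x\in g\,j(\bA^d)\}.
\]
Writing $x_0=gj(a_0)$ and $x=gj(a_1)$, define
\[
c\colon\sB\times\bP^1\to\sF,\qquad c(x,g,v;t)=g\,j\big((1-t)a_0+ta_1+t(t-1)v\big).
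\]
This is a morphism, and its values at $t=0,1,\infty$ are $x_0$, $x$ and $g\,j([v:0])$. Let $\sB^\circ\subset\sB^{\an}$ be the set of points whose curve lies in $X$. It is open because $\bP^1$ is proper, and the first projection $e\colon\sB^\circ\to X$ is smooth.

We claim that $e$ has non-empty connected geometric fibres. Let $x\in X(C)$. The fibre $\sB_x$ is a dense Zariski open subset of $\gS_C\times\bA^d$, so it is rational. The restriction of $c$ to $\sB_x\times(\bP^1\setminus\{0,1\})$ is smooth, as one sees by varying $v$ when $t\ne\infty$ and varying $g$ when $t=\infty$. Its fibres therefore have dimension $\dim\sB_x+1-d$. By \eqref{eqn:dim}, it sends each point above a generic point of $\sB_x$ to a point $x'$ with $d(x')\ge d-1$, and such a point lies in $X_C$. The values $x_0$ and $x$ at $t=0,1$ also lie in $X_C$. So $\sB_x^\circ$ contains all generic points, and the claim follows from Lemma \ref{lem:connected}.

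By GAGA, a bundle with connection on $\bP^1$ is trivial. By cohomology and base change, $c^*\sV$ on $\sB^\circ\times\bP^1$ is then the pullback of its pushforward to $\sB^\circ$. The connection descends as well, because $\bP^1$ has no non-zero global $1$-forms. Restricting to $t=1$ and to $t=0$ shows that the connection on $e^*\sV$ is trivial.

A horizontal section of $e^*\sV$ is constant on each geometric fibre of $e$, as these are smooth and connected. Its two pullbacks to the reduced space $\sB^\circ\times_X\sB^\circ$ therefore agree. The map $e$ is smooth, partially proper and surjective, so the section descends to $X$. Descending a horizontal basis finishes the proof.
\end{proof}

\section{The Complement of a Period Domain}\label{sect:period}

\subsection{Notation}
We return to the notation of the introduction. For $c\in B(\gH)$, let $\sE_c$ be the associated $\gH$-bundle on the Fargues--Fontaine curve, $\nu_c$ its dominant Newton point and $\kappa(c)$ its Kottwitz invariant. Let $2\rho$ be the sum of the positive roots.

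We recall the following from \cite[\S\S 23.3, 24.1]{SW20} and \cite[\S III.4]{FS}. The diamond $\sM=\varprojlim\sM_U$ classifies modifications $\sE_1\dashrightarrow\sE_b$ of type $\mu$. There are $G\times H$-equivariant period maps
\[
\sF\supset\Omega\xleftarrow{\ \pi\ }\sM\xrightarrow{\ \pi'\ }\Omega'\subset\sF',
\]
where $\pi$ is an $H$-torsor and $\pi'$ is a $G$-torsor. The flag variety $\sF$ classifies modifications of $\sE_b$, and the opposite flag variety $\sF'$ classifies modifications of $\sE_1$. The partially proper open subspaces $\Omega$ and $\Omega'$ are the loci where the modified bundle is basic. Over $C$ they depend only on the adjoint datum, and are products indexed by the factors. The space $\Omega'$ is the period domain of a dual datum, for which the roles of $\gG$ and $\gH$ are exchanged.

Both $\sE_1$ and $\sE_b$ are trivialised over $B_{\mathrm{dR}}^+$. An affinoid perfectoid point of $\sM$ therefore gives an element
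\begin{equation}\label{eqn:periodmatrix}
\delta\in\gH(B_{\mathrm{dR}}),
\end{equation}
and its two periods are the classes of $\delta$ and $\delta^{-1}$ in $\gH(B_{\mathrm{dR}})/\gH(B_{\mathrm{dR}}^+)$.

By Steinberg's theorem $\gH_K$ is quasi-split. So $\sF$ and $\sF'$ have $K$-points and are covered by affine spaces, and $\Omega$ and $\Omega'$ are locally homogeneous.

\subsection{Codimension of Newton Strata}

\begin{prop}\label{prop:large}
Both $\Omega$ and $\Omega'$ are $1$-large. If $\gH$ has no anisotropic factor, then $\Omega$ is $2$-large. If $\gG$ has no anisotropic factor, then $\Omega'$ is $2$-large.
\end{prop}

By duality it suffices to treat $\Omega$. The Kottwitz invariant is locally constant \cite[Thm.\ III.2.7]{FS}, so a point outside $\Omega$ gives a bundle $\sE_c$ with $c$ non-basic and $\kappa(c)=0$. The proposition thus follows from the next two lemmas. The first is the dimension bound of \cite[Prop.\ 4.2.23]{CS} and \cite[\S 5]{CFS}, whose argument we repeat for our notion of dimension. The resulting connectedness of $\Omega$ is a case of \cite[Thm.\ 1.1]{GL}.

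\begin{lemma}
If the modification of $\sE_b$ at a Berkovich point $x$ of $\sF_C$ is $\sE_c$, then $d(x)\le\dim\sF-\langle2\rho,\nu_c\rangle$.
\end{lemma}

\begin{proof}
Let $\sN$ be the diamond over $C$ of modifications $\sE_c\dashrightarrow\sE_b$ of type $\mu$. As $b$ is basic, $\sN$ is a $G$-torsor over an open subspace of $\sF'_C$ \cite[Thm.\ III.4.5]{FS}. Let $C_1$ be a completed algebraic closure of $\mathcal{H}(x)$. The fibre of $\sN\to\sF_C$ over $\Spa C_1$ is $\Aut(\sE_c)_{C_1}$, and it is quasi-pro-\'etale over $\sN$.

By \cite[Prop.\ III.5.1]{FS}, $\Aut(\sE_c)$ is a successive extension of a locally profinite group and of positive Banach--Colmez spaces of total degree $\langle2\rho,\nu_c\rangle$. Over $C_1$, each space $B^{\varphi^h=p^a}$ is in turn a successive extension of a locally profinite group and $a$ affine lines. All these extensions are surjective on geometric points. Choosing a geometric point above a Gauss point in each affine line in turn, we obtain a quasi-pro-\'etale map $\Spa C_2\to\Aut(\sE_c)_{C_1}$ with $d(C_2/C_1)=\langle2\rho,\nu_c\rangle$.

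The composite $\Spa C_2\to\sF'_C$ is quasi-pro-\'etale, so $C_2$ is a completed algebraic closure of a residue field of $\sF'_C$. Hence $d(x)+\langle2\rho,\nu_c\rangle=d(C_2/C)\le\dim\sF'=\dim\sF$.
\end{proof}

\begin{lemma}
Let $c\in B(\gH)$ be non-basic with $\kappa(c)=0$. Then $\langle2\rho,\nu_c\rangle$ is a positive integer. If it equals $1$, then $\gH$ has an anisotropic factor.
\end{lemma}

\begin{proof}
The number $\langle2\rho,\nu_c\rangle$ is the degree of the positive slope part of the adjoint isocrystal, so it is a positive integer. Suppose that it is $1$. It is additive over the factors, so we may assume that $\gH$ is adjoint and $\bQ_p$-simple.

The positive slope part has degree one, so it has only one slope. As $\nu_c$ is Galois invariant, it is non-zero on every geometric simple factor. It follows that the $i$th geometric factor has a unique simple root $\alpha_i$ with $\langle\alpha_i,\nu_c\rangle>0$, and that $\alpha_i$ has coefficient one in the highest root. The Galois group permutes the $\alpha_i$ transitively. Let $\varpi_i$ be the corresponding fundamental weights, and let $e$ be their common order modulo the root lattice. The sum of the roots which are positive on $\nu_c$ is $\chi=h\sum_i\varpi_i$, where $e$ divides $h$ and
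\[
\begin{array}{c|cccccc}
 & A_{n-1} & B_n\ (n\ge2) & C_n\ (n\ge2) & D_n\ (n\ge4) & E_6 & E_7\\ \hline
h & n & 2n-1 & n+1 & 2n-2 & 12 & 18\\
e\text{ divides} & n & 2 & 2 & 4 & 3 & 2
\end{array}
\]

We now use Kottwitz's description of $B(\gH)$ \cite{KOT1,KOT2}. Let $\gH^*$ be the quasi-split inner form, and let $\eta\in H^1(\bQ_p,\gH^*)=\pi_1(\gH)_{\Gal}$ be the class of $\gH$. Then $c$ corresponds to a class in $B(\gH^*)$ with Newton point $\nu_c$ and Kottwitz invariant $\eta$. This class comes from a basic class of the centraliser of $\nu_c$. So there is a cocharacter $\lambda$ lifting $\eta$ whose average, under the Galois group and the Weyl group of the centraliser, is $\nu_c$. Both groups fix $\chi$, and hence
\[
\langle\chi,\lambda\rangle=\langle\chi,\nu_c\rangle=1.
\]
Since $\chi$ is $h/e$ times an element of the root lattice, $h=e$.

By the table the type is $A_{n-1}$, and $\alpha_i$ is the $k$th simple root with $k$ prime to $n$. No non-trivial diagram automorphism fixes such a root. Therefore $\gH^*=\Res_{F/\bQ_p}\PGL_n$ and $\pi_1(\gH)_{\Gal}\cong\bZ/n$. Pairing with $\chi=n\sum_i\varpi_i$ gives a homomorphism $\pi_1(\gH)_{\Gal}\to\bZ/n$ which sends $\eta$ to $1$. So $\eta$ is a generator, and $\gH=\Res_{F/\bQ_p}\PGL_1(D)$ for a division algebra $D$.
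\end{proof}

\section{Lubin-Tate Bundles on $\Omega$}\label{sect:LT}

For $W\in\Rep^{\sm}_K(H)$, set
\[
\Psi_H(W)=(\pi_*\hO_{\sM}\otimes_KW)^H.
\]
If the compact open subgroup $U$ acts trivially on $W$, then the pullback of this \'etale sheaf to $\sM_U$ is $\OO\otimes_KW$. So $\Psi_H(W)$ is a Lubin-Tate bundle. In the Drinfeld case this is the functor of \cite{KOH,TAY2}.

\begin{lemma}\label{lem:LTflat}
Every Lubin-Tate bundle is flat.
\end{lemma}

\begin{proof}
Locally on some $\sM_U$, the bundle has a basis of sections fixed by an open subgroup of $G$. As $\sM_U\to\Omega$ is \'etale and surjective, the bundle is continuous by Remark \ref{rem:cts}. The Lie algebra kills each such basis, so the isotropy representations are trivial.
\end{proof}

\begin{thm}\label{thm:A}
If no factor of $\gG$ is anisotropic, then
\[
\Psi_H\colon\Rep^{\sm}_K(H)\xrightarrow{\sim}\Vect^G_{\LT}(\Omega)=\Vect^G_{\flt}(\Omega).
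\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:large}, $\Omega'$ is $2$-large, and in particular geometrically connected. Let $\sV'\in\Vect^H_{\flt}(\Omega')$. By Proposition \ref{prop:trivial}, $\sV'=\OO_{\Omega'}\otimes_KW$, where $W$ is the space of horizontal sections. This space is stable under $H$ and embeds in the sections over any non-empty affinoid open, so it is smooth by Lemma \ref{lem:analytic}. Morphisms of flat bundles are horizontal. Therefore
\[
\OO_{\Omega'}\otimes_K-\colon\Rep_K^{\sm}(H)\to\Vect^H_{\flt}(\Omega')
\]
is an equivalence. Compose it with the equivalence $\Vect^H_{\flt}(\Omega')\to\Vect^G_{\flt}(\Omega)$ given by Proposition \ref{prop:transfer} for $\Gamma=G\times H$. The composite sends $W$ to $(\pi_*\hO\otimes W)^H=\Psi_H(W)$. So every flat bundle is Lubin-Tate, and Lemma \ref{lem:LTflat} gives the converse.
\end{proof}

Together with Lemma \ref{lem:onepoint} and the next result, this proves Theorem A.

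\begin{prop}\label{prop:Aconverse}
If $\gG$ has an anisotropic factor $\gG_1$, then some Lubin-Tate bundle is not in the essential image of $\Psi_H$.
\end{prop}

\begin{proof}
Suppose not. Let $\Sigma$ be a finite quotient of the profinite group $G_1=\gG_1(\bQ_p)$, and let $G$ act on the space $K^\Sigma$ of functions by translation. Then $\OO_\Omega\otimes K^\Sigma$ is Lubin-Tate, so it is isomorphic to some $\Psi_H(W)$. Under Proposition \ref{prop:transfer}, $\Psi_H(W)$ corresponds to $\OO_{\Omega'}\otimes W$. The bundle $\OO_\Omega\otimes K^\Sigma$ corresponds to $f_*\OO$, where $f$ is the $\Sigma$-torsor on $\Omega'$ induced from $\pi'$. So $f_*\OO$ has trivial connection, which means that $f$ splits over $\Omega'_C$.

In the limit over $\Sigma$, the $G_1$-torsor induced from $\pi'$ is trivial over $\Omega'_C$. This torsor is the pullback of the period map $\sM^{(1)}\to\Omega_1'$ of the adjoint datum of the factor. Hence every map from $T=\Spa C\langle t^{\pm1}\rangle$ to $\Omega'_{1,C}$ lifts to $\sM^{(1)}$.

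Let $\widetilde T$ be the perfectoid $\bZ_p$-covering of $T$ given by the $p$-power roots of $t$. A lift gives an element \eqref{eqn:periodmatrix} whose coordinates lie in $B_{\mathrm{dR}}(\widetilde T)^{\bZ_p}$. An element of $B_{\mathrm{dR}}(\widetilde T)$ has a unique expansion $\sum_{a\in\bZ[1/p]}c_a[t^\flat]^a$ with $c_a\in B_{\mathrm{dR}}(C)$. A generator of $\bZ_p$ multiplies $c_a$ by $[\epsilon]^a$, where $\epsilon$ is a compatible system of primitive $p$-power roots of unity, and $[\epsilon]^a\ne1$ for $a\ne0$. So the invariants are $B_{\mathrm{dR}}(C)$, and every map $T\to\Omega'_{1,C}$ is constant. This is absurd, because $\mu$ is non-trivial on the factor and so $\dim\Omega_1'>0$.
\end{proof}

\begin{cor}\label{cor:covers}
Suppose that $K=C$ and that no factor of $\gG$ is anisotropic. Every $G$-equivariant finite \'etale covering $f\colon Y\to\Omega$ is a disjoint union of quotients $\sM/H'$, with $H'\subset H$ open of finite index.
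\end{cor}

\begin{proof}
Apply Lemma \ref{lem:transport} to the natural connection on $f_*\OO_Y$. The maps $\varepsilon(x,\gamma x)$ respect multiplication, and so define a second action of $U$ on $f^{-1}(X_0)$. This action is continuous, has derivative $\nabla$, and commutes with the finite group of covering transformations. The two actions differ by a homomorphism from $U$ to that finite group. Its kernel contains all $N$th powers for some $N\ge1$, and so is open. Thus $f_*\OO_Y$ is flat. By Theorem \ref{thm:A}, it is $\Psi_H(R)$ for a commutative algebra $R$ with a smooth action of $H$. This algebra is reduced because $f$ is \'etale, so it is the algebra of functions on a finite smooth $H$-set.
\end{proof}

\section{Continuous Equivariant Vector Bundles on $\Omega$}\label{sect:cts}

From now on $K=C$, and $\gS$, $\gP$, $\Gsc$ and $\Hsc$ are as in the introduction. Set $\Gamma=\Gsc\times\Hsc$. Write $\gP=\gL\gN$ and $\sF'=\gS/\gP'$, where $\gP'=\gL\gN'$ is the opposite parabolic subgroup. Let
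\[
\widehat\Omega\subset\gS,\qquad\widetilde\Omega\subset\gS/\gN,\qquad\widetilde\Omega'\subset\gS/\gN'
\]
be the preimages of $\Omega$, $\Omega$ and $\Omega'$. They are open in homogeneous rational varieties, and so are locally homogeneous. Write $\sigma\colon\widehat\Omega\to\Omega$ for the projection, a locally trivial $\gP$-torsor.

\subsection{The Functor $\Psi$}
The identification of $\gL$-torsors below is the Hodge--Tate comparison, as in \cite[Prop.\ 2.3.9]{CS} and \cite{DRC}.

\begin{lemma}\label{lem:tower}
There is a diamond $M$ with an action of $\Gamma$ and equivariant maps $\pi\colon M\to\Omega$ and $\pi'\colon M\to\Omega'$, which are torsors under $\Hsc$ and $\Gsc$. There is a $\Gamma$-equivariant isomorphism of $\gL$-torsors
\[
\widetilde M:=M\times_\Omega\widetilde\Omega\cong M\times_{\Omega'}\widetilde\Omega'.
\]
All of these may be taken to be products indexed by the factors.
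\end{lemma}

\begin{proof}
We treat one factor at a time and then take the product. Lifting $\mu$ to a $z$-extension, we may replace the datum by one with the same adjoint datum and simply connected derived group. Let $\det\colon\gH\to\gT$ be the maximal torus quotient. It induces a map from $\sM$ to the infinite level space of $\gT$, which is a $\gT(\bQ_p)$-torsor over $\Spa C$. Let $M$ be a fibre of this map. Both $G$ and $H$ surject onto $\gT(\bQ_p)$ by Kneser's theorem \cite[Thm.\ 6.4]{PR}, which gives the first claim.

Fix a generator $\xi$ of the maximal ideal of $B^+_{\mathrm{dR}}(C)$. Locally on $M$, the element \eqref{eqn:periodmatrix} can be written as $\delta=k\,\mu(\xi)^{\pm1}k'^{-1}$ with $k,k'\in\gH(B^+_{\mathrm{dR}})$, the sign being fixed by convention. The pair $(k,k')$ is unique up to right multiplication by pairs $(j,j')$ with $j\mu(\xi)^{\pm1}=\mu(\xi)^{\pm1}j'$. Modulo $\xi$, such a pair lies in the two opposite parabolic subgroups of $\gH_C$ and has equal Levi components.

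On $M$ the element $\det\delta$ is constant. So there is a constant central element $z\in\gH(C)$ with $\det\bar k=\det(\bar k'z)$, where the bar denotes reduction modulo $\xi$. After right multiplication by a common element of the Levi subgroup, $\bar k$ and $\bar k'z$ both lie in $\gS$. This gives a well-defined $\Gamma$-equivariant map
\[
M\to(\gS/\gN\times\gS/\gN')/\gL
\]
lifting $(\pi,\pi')$. Such a map is an isomorphism between the two $\gL$-torsors.
\end{proof}

For $W\in\Rep_C^{\sm}(\Gamma)$, set $\Psi_0(W)=(\pi_*\hO_M\otimes W)^{\Hsc}$, with the diagonal action of $\Gsc$. As in Lemma \ref{lem:LTflat}, this is a flat bundle. If $W$ also has a commuting algebraic action of $\gP$, then $\gP$ acts on $\Psi_0(W)$ by automorphisms. We define $\Psi(W)$ to be the descent of $\sigma^*\Psi_0(W)$ to $\Omega$ along the diagonal action of $\gP$. It is continuous by Remark \ref{rem:cts}.

For the rest of this section we assume that no factor is anisotropic for both $\gG$ and $\gH$. Let $I$ be the set of factors at which $\gG$ is isotropic, and set
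\[
A''=\prod_{i\in I}G_i^{\mathrm{sc}}\times\prod_{i\notin I}H_i^{\mathrm{sc}},\qquad
\Omega''=\prod_{i\in I}\Omega_i'\times\prod_{i\notin I}\Omega_i\subset\gS/\gP''.
\]
Here $\gP''=\gL\gN''$, and we let $\widetilde\Omega''\subset\gS/\gN''$ be the preimage of $\Omega''$. Then $M\to\Omega''$ and $\widetilde M\to\widetilde\Omega''$ are $A''$-torsors, and $\Omega''$ is $2$-large by Proposition \ref{prop:large}.

\begin{prop}\label{prop:flatsc}
The functor $\Psi_0\colon\Rep^{\sm}_C(\Gamma)\to\Vect^{\Gsc}_{\flt}(\Omega)$ is an equivalence.
\end{prop}

\begin{proof}
The proof of Theorem \ref{thm:A}, applied to $\Omega\leftarrow M\to\Omega''$, shows that $\Psi_0$ is an equivalence from $\Rep_C^{\sm}(\Gamma/A'')$. The group $A''$ is a product of isotropic simply connected groups, so it is generated by the unipotent radicals of its parabolic subgroups \cite[Thm.\ 7.6]{PR}. Any element of such a radical has conjugates tending to $1$. So $A''$ has no proper open normal subgroup, and acts trivially on every smooth representation.
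\end{proof}

\subsection{Integrating the Isotropy Representation}
Fix $\sV\in\Vect^{\Gsc}_{\cts}(\Omega)$ and set $\sW=\sigma^*\sV$. Since $\Lie\gS$ trivialises the tangent bundle of $\widehat\Omega$, the bundle $\sW$ is flat. Let $R=\End_{\Gsc}(\sW)$. Its elements are horizontal and $\widehat\Omega$ is connected, so $R$ embeds in $\End(\sW(g))$ for each $g\in\widehat\Omega(C)$.

Being a pullback, $\sW$ has a $\gP$-equivariant structure $a$, given on sections by $(a(u)s)(g)=s(gu)$. This commutes with $\Gsc$, and so preserves $\nabla$. We view $\xi\in\fp=\Lie\gP$ as a left-invariant vector field, and set
\[
\theta(\xi)=a(\xi)-\nabla_\xi.
\]

\begin{lemma}\label{lem:theta}
This defines a homomorphism of Lie algebras $\theta\colon\fp\to R$. The value of $\theta(\xi)$ at $g$ is the action of $\Ad(g)\xi$ in the isotropy representation $\sV(\sigma(g))$.
\end{lemma}

\begin{proof}
The operators $a(\xi)$ and $\nabla_\xi$ have the same symbol and commute with $\Gsc$, so $\theta(\xi)\in R$. In particular $\theta(\xi)$ commutes with $\nabla$. As $a$ and $\nabla$ respect brackets, so does $\theta$. At $g$, the vector field $\xi$ agrees with the one through which $-\Ad(g)\xi$ acts on functions. Since $a(\xi)$ kills sections pulled back from $\Omega$, the last claim follows.
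\end{proof}

\begin{lemma}\label{lem:untwist}
Let $\gQ$ be $\gN$ or $\gP$, and suppose that $\theta|_{\Lie\gQ}$ is the derivative of an algebraic homomorphism $\Theta\colon\gQ\to R^\times$. Then $a_0(u)=\Theta(u)^{-1}a(u)$ is a $\gQ$-equivariant structure on $\sW$ which commutes with $R$ and $\Gsc$. The descent $\sW_{\gQ}$ of $\sW$ along $a_0$ is a flat bundle on $\widehat\Omega/\gQ$.
\end{lemma}

\begin{proof}
Conjugation by $a$ and conjugation by $\Theta$ are analytic actions of the connected group $\gQ$ on $R$ with the same derivative, so they agree. Thus $a_0(u)$ commutes with $R$, from which $a_0(u)a_0(u')=a_0(uu')$ follows. The derivative of $a_0$ is $\nabla$, so the sections of $\sW_{\gQ}$ are the sections of $\sW$ which are horizontal along the $\gQ$-orbits. If the vector field of an element of $\Lie\gS$ vanishes at the image of $g$ in $\widehat\Omega/\gQ$, then at $g$ it is tangent to the $\gQ$-orbit. Hence the isotropy representations of $\sW_{\gQ}$ are trivial. Continuity follows from Remark \ref{rem:cts}.
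\end{proof}

\begin{prop}\label{prop:integral}
The map $\theta$ is the derivative of a unique algebraic homomorphism $\Theta\colon\gP\to R^\times$.
\end{prop}

\begin{proof}
As $\mu$ is minuscule, $\fn=\Lie\gN$ is abelian and there is $\zeta\in\Lie\gL$ with $[\zeta,\xi]=\xi$ for all $\xi\in\fn$. So $\theta(\fn)$ consists of nilpotent elements, and $\theta$ integrates on $\gN$. Lemma \ref{lem:untwist} gives a flat bundle $\sW_{\gN}$ on $\widetilde\Omega$. The action $a$ makes it $\gL$-equivariant, since $\gL$ preserves $\nabla$ and permutes the $\gN$-orbits.

Apply Proposition \ref{prop:transfer} to $\widetilde\Omega\leftarrow\widetilde M\to\widetilde\Omega''$, and let $\sW''$ be the resulting flat bundle on $\widetilde\Omega''$. The $\gL$-equivariant structure of $\sW_{\gN}$ pulls back to a $\Gamma$-equivariant isomorphism on $\widetilde M\times\gL$, which descends to $\widetilde\Omega''\times\gL$. So $\sW''$ is $\gL$-equivariant. This action commutes with $\Gamma$, and so preserves the connection.

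Fix a maximal torus of $\gL$, and let $\alpha$ be a root of $\gN''$. The associated homomorphism $\SL_2\to\gS$ induces a map $\bA^2\setminus\{0\}\to\gS/\gN''$. It takes scaling by $t$ to right translation by $\alpha^\vee(t)$, and it covers a map $\bP^1\to\gS/\gP''$. By Lemma \ref{lem:movecurve}, some left translate
\[
c\colon\bA^2\setminus\{0\}\to\gS/\gN''
\]
lands in $\widetilde\Omega''$. The connection on $c^*\sW''$ is trivial, by Lemma \ref{lem:plane} below.

Choose $m\in\widetilde M(C)$ above a point in the image of $c$, and define $\iota\colon\Gm\to\widetilde M$ by $\iota(t)=m\alpha^\vee(t)$. Let $g\in\widehat\Omega(C)$ lift the image of $m$ in $\widetilde\Omega$. By the last part of Proposition \ref{prop:transfer}, the pullback of $\sW$ along $t\mapsto g\alpha^\vee(t)$ has trivial connection. This pullback is $\OO\otimes\sV(\sigma(g))$, and by Lemma \ref{lem:theta} its horizontal sections are the solutions of
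\[
t\,\frac{ds}{dt}=\theta(h_\alpha)(g)\,s,\qquad h_\alpha=d\alpha^\vee(1).
\]
The $k$th Laurent coefficient of a solution lies in the $k$-eigenspace of $\theta(h_\alpha)(g)$. These eigenspaces therefore span, and $\theta(h_\alpha)\in R$ is semisimple with integer eigenvalues.

The same holds when $\alpha$ is a root of $\gL$, by the representation theory of $\mathfrak{sl}_2$. As $\gS$ is simply connected, its coroots generate the cocharacter lattice. So $\theta$ integrates on the maximal torus, hence on $\gL$, and hence on $\gP=\gL\gN$. Uniqueness holds because $\gP$ is connected.
\end{proof}

\begin{lemma}\label{lem:plane}
On a $\Gm$-equivariant vector bundle over the rigid space $\bA^2\setminus\{0\}$, every $\Gm(C)$-invariant integrable connection is trivial.
\end{lemma}

\begin{proof}
The bundle descends to $\bP^1$, where it is a sum of line bundles $\OO(k)$. It therefore has a basis of homogeneous sections. In this basis the coefficients of the connection are homogeneous analytic functions on $\bA^2\setminus\{0\}$, hence polynomials. So the bundle and the connection extend equivariantly to $\bA^2$. The connection is trivial on a small polydisc $\mathbb{D}$ around $0$. By equivariance it is trivial on each $p^{-k}\mathbb{D}$, and so on their union.
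\end{proof}

\begin{thm}\label{thm:B}
The functor $\Psi\colon\Rep_C(\gP\times\Gamma)\to\Vect^{\Gsc}_{\cts}(\Omega)$ is an equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{prop:flatsc}, the source is equivalent to the category of pairs $(\sV_0,\Theta)$, where $\sV_0$ is a flat bundle and $\Theta\colon\gP\to\End_{\Gsc}(\sV_0)^\times$ is algebraic. The functor $\Psi$ descends $\sigma^*\sV_0$ along $\Theta a_0$, where $a_0$ is the pullback structure.

Conversely, given $\sV$, Proposition \ref{prop:integral} provides $\Theta$. By Lemma \ref{lem:untwist}, $\sV_0=\sW_{\gP}$ is flat and $R=\End_{\Gsc}(\sV_0)$. This construction is functorial, because a morphism of continuous bundles respects $a$ and $\nabla$, hence $\theta$ and $\Theta$. Applying $\Psi$ to $(\sV_0,\Theta)$ returns $\sV$, since $\Theta a_0=a$.

In the other order, start from a pair $(\sV_0,\Theta)$. By Lemma \ref{lem:theta} applied to $\sV_0$, the derivative of $a_0$ is $\nabla$. So the map $\theta$ attached to the image of the pair is $d\Theta$, and we recover $(\sV_0,\Theta)$.
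\end{proof}

\begin{remark}\label{rem:integrable}
The computation $\theta=d\Theta$ does not use the hypothesis on the factors. Thus for any datum, the isotropy representation of $\Psi(W)$ is the derivative of the representation $W$ of $\gP$.
\end{remark}

\section{Bundles of Fractional Weight}\label{sect:frac}

Suppose now that some factor is anisotropic for both $\gG$ and $\gH$. Since bundles can be pulled back from a factor, we may assume that it is the only one. Then $\Gsc$ and $\Hsc$ are compact. By \cite[Thm.\ 6.5]{PR} we may take $\gH=\Res_{F/\bQ_p}\GL_1(D)$, for a central division algebra $D$ of degree $n$ over $F$.

By pure inner twisting \cite[\S III.4]{FS}, $\gH$-bundles correspond to vector bundles of rank $n$ on the Fargues--Fontaine curve of $F$. We normalise this so that $\sE_1$ corresponds to a stable bundle $\sE$ of positive degree. The points $x_\tau$ of this curve above the distinguished point are indexed by the embeddings $\tau\colon F\to C$. For a suitable lift of $\mu$, the space $\sM$ classifies exact sequences
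\begin{equation}\label{eqn:modification}
0\to\sE\to\sE'\to\bigoplus_\tau x_{\tau*}Q_\tau\to0.
\end{equation}
Here $\sE'$ is a fixed stable bundle, and $Q_\tau$ is a vector bundle of fixed rank $d_\tau$. The flag variety $\sF$ is a product of Grassmannians, and the $Q_\tau$ are pulled back from their universal quotients. As $\mu$ is non-trivial on the factor, $0<d_\tau<n$ for some $\tau$. Let $M\subset\sM$ be as in Lemma \ref{lem:tower}.

Let $\ell$ be a prime dividing $q-1$, and fix an isomorphism $\mu_\ell(C)\cong\bF_\ell$. The denominator $q-1$ also appears in Linden's computation of the cohomology of currents on the Bruhat--Tits tree \cite{LIN}. For us it enters through the subgroup $Z=\mu_\ell(F)$ of order $\ell$, which acts on \eqref{eqn:modification} by scalars.

\begin{prop}\label{prop:chern}
There are integers $a_\tau$ prime to $\ell$ with $\sum_\tau a_\tau c_1(Q_\tau)=0$ in $H^2(M,\bF_\ell)$.
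\end{prop}

\begin{proof}
We use the six operations of \cite{SCH}. Let $V$ and $V'$ be the Banach--Colmez spaces of sections of $\sE$ and $\sE'$, and let $Q$ be the total space of $\bigoplus_\tau Q_\tau$. Set $k=\deg\sE$ and $d=\sum_\tau d_\tau$. As the slopes are positive, $V$ and $V'$ are connected, separated and cohomologically smooth, with
\[
R\Gamma_c(V,\bF_\ell)\cong\bF_\ell[-2k],\qquad R\Gamma_c(V',\bF_\ell)\cong\bF_\ell[-2k-2d],
\]
and $H^1(\sE)=0$ \cite[Prop.\ II.2.5 and proof of Prop.\ V.2.1]{FS}. So \eqref{eqn:modification} gives a $Z$-equivariant exact sequence
\[
0\to V_M\to V'_M\xrightarrow{\ h\ }Q\to0
\]
over $M$, which we view as a sequence over the stack $B=M\times BZ$. We have $H^*(B)=H^*(M)\otimes H^*(BZ)$. A generator $y$ of $H^2(BZ)$ is a non-zero-divisor in $H^*(B)$, and $y^j$ spans $H^{2j}(BZ)$.

A one-dimensional $\bF_\ell$-representation of $Z$ is trivial. So for each of the three terms, with structure map $f$ to $B$, we have $Rf_!\bF_\ell\cong\bF_\ell[-2j]$, where $j$ is $k$, $k+d$ or $d$. Restriction to the zero section is then a map $\bF_\ell[-2j]\to\bF_\ell$. This defines an Euler class $e(-)\in H^{2j}(B)$, up to a unit of $H^0(B)$. We write $\sim$ for equality up to such a unit.

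We first show that $e(V')\sim e(V)e(Q)$. The map $h$ is a $V$-torsor. By base change, $Rh_!\bF_\ell[2k]$ is a rank one local system on $Q$ which becomes trivial on $V'$. A trivialisation is constant on the connected geometric fibres of $h$, and so descends to $Q$. Thus $Rh_!\bF_\ell\cong\bF_\ell[-2k]$. It follows that restriction from $V'$ to $V=h^{-1}(0)$ is given by $e(Q)$. Composing with restriction from $V$ to $0$ proves the formula.

Next we show, by the localisation argument of Smith theory, that $e(V)\sim y^k$. This class is pulled back from $H^{2k}(BZ)$. If it were zero there, then $R\Gamma_c(V\setminus\{0\},\bF_\ell)$ would be $\bF_\ell[-1]\oplus\bF_\ell[-2k]$ as a complex of $\bF_\ell[Z]$-modules, and its derived coinvariants would be unbounded below. But $Z$ acts freely on $V\setminus\{0\}$. So the derived coinvariants compute the compactly supported cohomology of $(V\setminus\{0\})/Z$, which vanishes in negative degrees. This is a contradiction. In the same way $e(V')\sim y^{k+d}$.

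We conclude that $e(Q)\sim y^d$. On the other hand, $Q$ is pulled back from a $Z$-equivariant algebraic vector bundle on $\sF$, so $e(Q)$ is its top equivariant Chern class. The group $Z$ acts on $Q_\tau$ through the faithful character $\tau$, whose first Chern class is $u_\tau y$ for some $u_\tau\in\bF_\ell^\times$. Therefore
\[
\prod_\tau\Big(\sum_{j=0}^{d_\tau}c_j(Q_\tau)(u_\tau y)^{d_\tau-j}\Big)\sim y^d.
\]
Comparing the components in $H^2(M)\otimes y^{d-1}$ gives $\sum_\tau u_\tau^{-1}c_1(Q_\tau)=0$.
\end{proof}

Let $\sL=\bigotimes_\tau(\det Q_\tau)^{\otimes a_\tau}$. This is the homogeneous line bundle on $\sF$ attached to a character $\chi$ of $\gP$. If $0<d_\tau<n$, then $\det Q_\tau$ corresponds to a fundamental weight up to sign, so $\chi$ takes the value $\pm a_\tau$ on some coroot. In particular $\chi$ is not divisible by $\ell$.

\begin{thm}\label{thm:C}
There is a non-zero $\sV\in\Vect^{\Gsc}_{\cts}(\Omega)$ whose isotropy representation is the scalar $\frac1\ell d\chi$. It is not in the essential image of $\Psi$.
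\end{thm}

\begin{proof}
Choose open pro-$p$ subgroups $U_G\subset\Gsc$ and $U_H\subset\Hsc$, and set $U=U_G\times U_H$. Let $r\colon M\to[M/U]$ be the quotient map. As $\ell\ne p$, the Haar measure of $U$ splits the map $\bF_\ell\to Rr_*\bF_\ell$. So $H^2([M/U],\bF_\ell)$ injects into $H^2(M,\bF_\ell)$, and $c_1(\sL)$ vanishes on $[M/U]$ by Proposition \ref{prop:chern}. The Kummer sequence for $\hO^\times$ on the $v$-site then gives an invertible $\hO$-module $\sR$ on $[M/U]$ with $\sR^{\otimes\ell}\cong\sL$.

As $\Hsc$ is compact, $Y=M/U_H$ is a finite \'etale covering $f\colon Y\to\Omega$. On $Y$, the $\ell$th roots in $\sR$ of a local generator of $\sL$ form a finite \'etale $\mu_\ell$-torsor. So $\sR$ is \'etale locally trivial, and is therefore a line bundle on the rigid space $Y$. It carries an action of $\underline{U_G}$, so it is continuous. Since $\sR^{\otimes\ell}\cong f^*\sL$, its isotropy representation at every point is $\frac1\ell d\chi$.

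As $\Gsc$ is compact, $U_G$ has finite index. The induced bundle
\[
\sV=\bigoplus_{g\in\Gsc/U_G}g_*f_*\sR
\]
is continuous and $\Gsc$-equivariant, and its isotropy representation is the scalar $\frac1\ell d\chi$. This is not the derivative of a representation of $\gP$, so the last claim follows from Remark \ref{rem:integrable}.
\end{proof}

When $p>2$ we may take $\ell=2$. This completes the proof of Theorem C.

\end{document}
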